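# Sharp $C^{1,\alpha}$ regularity beyond quadratic gradient growth for fully nonlinear elliptic equations with unbounded coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nornberg proved $C^{1,\alpha}$ regularity for $L^p$-viscosity solutions of fully nonlinear uniformly elliptic equations with unbounded coefficients and at most quadratic growth in the gradient. We show that the interior estimate survives the addition of a superquadratic Hamiltonian, with no sign, convexity or coercivity assumption. If the drift lies in $L^q$, $q>n$, and the Hamiltonian has growth $m$ and is $\tau$-Hölder in $x$, then all solutions of all such equations are $C^{1,\alpha}$ if and only if
$$m\le 2+\min\Big\{\tau,\ \frac{q-n}{n-1}\Big\}.$$
For coercive Hamiltonians every $m$ is allowed. We also find the sharp Hölder threshold for regularity up to the boundary. The main tool is an Alexandrov–Bakelman–Pucci (ABP) estimate in doubled variables.

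## 1. Introduction

### 1.1 Known results

Nornberg [N, Theorem 1.1] extended work of Caffarelli, Świech and Winter by proving interior and global $C^{1,\alpha}$ estimates for $L^p$-viscosity solutions of $F(x,u,Du,D^2u)=f$. There $F$ is uniformly elliptic with small oscillation in $x$, its gradient terms are bounded by $b(x)|Du|+\mu|Du|^2$, and $b,f\in L^p$ with $p>n$.

Da Silva and Nornberg [dSN] added terms $\mu(x)|Du|^k$ with $\mu\in L^s$ and $k<2-n/s$. Lian, Wang and Zhang [LWZ] developed the pointwise interior and boundary theory. Both extensions stop at quadratic growth.

Superquadratic growth has been treated in two other settings.

* **Bounded data.** The method of Ishii and Lions [IL], developed by Barles [Ba] and by Ley and Nguyen [LN], gives Lipschitz bounds for Hamiltonians that are $\tau$-Hölder in $x$ and have growth at most $2+\tau$. For coercive Hamiltonians of any growth $m>2$, Capuzzo Dolcetta, Leoni and Porretta [CLP] proved $C^{(m-2)/(m-1)}$ bounds. Lipschitz bounds in the coercive case are in [CLP] for Lipschitz data and in [LN] on the torus.
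* **Semilinear coercive equations.** For the model $-\operatorname{tr}(A(x)D^2u)+h(x)|Du|^m=f\in L^p$ with $h>0$, a priori estimates for classical or strong solutions are due to Lions [L], Cirant and Goffi [CG], and Cirant and Verzini [CV]. They reach $p>n(m-1)/m$. See [K] for the endpoint problem.

### 1.2 Results

Let $\Omega\subset\mathbb R^n$ be a bounded domain, $n\ge2$. Fix $n<p\le q<\infty$, $m\ge2$, $0<\tau\le1$ and $\mu\ge1$. We consider $L^p$-viscosity solutions of
$$|A(x,D^2u)+H(x,Du)|\le f(x)+b(x)|Du|+\mu|Du|^2\quad\text{in }\Omega,\tag{E}$$
where $0\le f\in L^p(\Omega)$ and $0\le b\in L^q(\Omega)$.

Let $\mathcal M^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. We assume that $A$ is measurable in $x$, that $A(x,0)=0$, and that
$$\begin{gathered}\mathcal M^-(X-Y)\le A(x,X)-A(x,Y)\le\mathcal M^+(X-Y),\\ |A(x,X)-A(y,X)|\le\theta\|X\|\quad\text{if }|x-y|\le r_0.\end{gathered}\tag{A}$$
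We assume that $H(x,0)=0$ and that
$$|H(x,\xi)-H(x,\zeta)|\le\mu(1+|\xi|+|\zeta|)^{m-1}|\xi-\zeta|,\tag{H1}$$
$$|H(x,\xi)-H(y,\xi)|\le\mu|x-y|^\tau(1+|\xi|)^m.\tag{H2}$$
Put
$$\kappa=\min\Big\{\tau,\frac{q-n}{n-1}\Big\},\qquad \sigma_*=\frac{m-2-\kappa}{m-1},\qquad\beta=\frac{m-2}{m-1}.$$
Let $\bar\alpha(n,\lambda,\Lambda)$ be the $C^{1,\bar\alpha}$ exponent for equations $F(D^2v)=0$, recalled in (T2) below. Throughout, we fix
$$0<\alpha<\bar\alpha,\qquad\alpha\le1-n/p.$$

**Theorem 1 (interior regularity).** *There is $\theta=\theta(n,\lambda,\Lambda,m,p,\alpha)>0$ with the following property. Assume* (A), (H1), (H2), *and let $u$ solve* (E) *with $\|u\|_\infty+\|f\|_p+\|b\|_q\le M$. Suppose that one of the following holds:*

* **(a)** *$m\le2+\kappa$;*
* **(b)** *$m>2+\kappa$, $q=p$, and $[u]_{C^{0,\sigma}(\Omega)}\le M$ for some $\sigma\in(\sigma_*,1)$;*
* **(c)** *$m>2$, and either $H$ or $-H$ is bounded below by $\mu^{-1}|\xi|^m-\mu$.*

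*Then $u\in C^{1,\alpha}_{\rm loc}(\Omega)$, and for every $\Omega'\Subset\Omega$,*
$$\|u\|_{C^{1,\alpha}(\overline{\Omega'})}\le C\big(\|u\|_{L^\infty(\Omega)}+\|f\|_{L^p(\Omega)}\big).\tag{1}$$
*The constant $C$ depends only on the data, by which we mean $n,\lambda,\Lambda,p,q,m,\tau,\mu,r_0,\alpha,M$, the domains, and $\sigma$ when it occurs.*

**Theorem 2 (global regularity).** *In case* (a) *or* (c), *suppose also that $\partial\Omega\in C^{1,\alpha}$, that $u\in C(\overline\Omega)$, and that $u=u_0$ on $\partial\Omega$ with $\|u_0\|_{C^{1,\alpha}(\overline\Omega)}\le M$. Suppose that for some $\sigma\in(\beta,1]$,*
$$|u(x)-u(z)|\le M|x-z|^\sigma\qquad(x\in\Omega,\ z\in\partial\Omega).\tag{2}$$
*If $\theta$ is small, now depending also on $\sigma$, then $u\in C^{1,\alpha}(\overline\Omega)$, with norm bounded in terms of the data.*

**Theorem 3 (sharpness).** *In each of* (i)–(iii) *there is an $L^p$-viscosity solution $u\in C^{0,\sigma}$ in a ball which is not Lipschitz in any neighbourhood of the centre.*

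* **(i)** *$m>2+\tau$ and $\sigma=\frac{m-2-\tau}{m-1}$. The equation is $\Delta u+a(x)|Du|^m=0$, for some $a\in C^{0,\tau}$.*
* **(ii)** *$m>3$ and $\sigma=\frac{m-3}{m-1}$. The equation is $\Delta u+|\partial_1u|^{m-1}\partial_2u=f$, for some continuous $f$.*
* **(iii)** *$\kappa=\frac{q-n}{n-1}<1$, $m>2+\kappa$ and $0<\sigma<\sigma_*$. The equation is $\Delta u+H(Du)+\mathbf b(x)\cdot Du=0$, for some $\mathbf b\in L^q$ and some $H$ independent of $x$ satisfying* (H1).

*Moreover, for every $m>2$, Theorem 2 is false with $\sigma=\beta$.*

### 1.3 What is new

The case $H=0$, $m=2$ of Theorem 1 contains the interior theorem of [N]. Indeed, take $A(x,X)=F(x,0,0,X)$ and absorb the zero-order term into $f$. The oscillation hypothesis in [N] bounds the $L^p$-averages over $B_r(y)$ of
$$\Theta(\cdot,y)=\sup_{X\neq0}|A(\cdot,X)-A(y,X)|/\|X\|$$
for every $y$. Averaging $\Theta(x,y)\le\Theta(z,x)+\Theta(z,y)$ over $z\in B_{r/2}(x)$, for $|x-y|\le r/2$, gives (A) locally. When $m=2$, condition (2) holds automatically for some $\sigma>0$ by [N, Proposition 2.6]. So Theorem 2 also recovers the global regularity in [N].

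To my knowledge, the following points are new.

1. With exactly the integrability assumed in [N], one can add any $H(Du)$ satisfying (H1) with $m=2+\min\{1,\frac{p-n}{n-1}\}$. Cubic growth, for example $|\partial_1u|^3-|\partial_2u|^3$, is allowed for $b\in L^{2n-1}$ and $f\in L^p$ with any $p>n$.
2. The relation $q\ge n+(n-1)(m-2)$ between drift and growth is optimal, and its endpoint is included. The other restriction, $m\le2+\tau$, is the one known for bounded data. Beyond these thresholds, the exponent $\sigma_*$ in (b) cannot be lowered.
3. For coercive $H$, every growth rate is allowed for viscosity solutions, nonconvex fully nonlinear $A$, and unbounded drift and source.

Here is the origin of the exponent. The doubling method compares the equation at two points where the gradients almost agree. Pointwise values of $b$ and $f$ are useless, so we need many such pairs. At distance $r$, the Hamiltonian tolerates a relative gradient mismatch of only about $\eta=r^{m-2}$. This leaves a set of slopes of measure $\eta^n$. Radial concavity of the modulus of continuity makes the slices of the contact set thin, which recovers one factor of $\eta$. Failure of the Hölder estimate therefore forces $\int b^q\gtrsim r^{n-q}\eta^{n-1}$.

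## 2. Conventions and tools

A continuous function $u$ satisfies $|\mathcal F(x,Du,D^2u)|\le R(x,Du)$ in the $L^p$-viscosity sense [CCKS] if the following holds for all $\varphi\in W^{2,p}_{\rm loc}$:

* at a local maximum $x_0$ of $u-\varphi$, $\ \operatorname{ess\,limsup}_{x\to x_0}\,[\mathcal F(x,D\varphi,D^2\varphi)+R(x,D\varphi)]\ge0$;
* at a local minimum $x_0$ of $u-\varphi$, $\ \operatorname{ess\,liminf}_{x\to x_0}\,[\mathcal F(x,D\varphi,D^2\varphi)-R(x,D\varphi)]\le0$.

Since $p>n$, test functions are $C^1$. Our hypotheses are preserved by translations and dilations, up to a controlled change of the data, and $\theta$ does not change. For interior estimates we may therefore assume $\Omega=B_1$ and $u\in C(\overline B_1)$.

We use the following known results.

**(T1)** ([W, Theorem 4.6], [N, Proposition 4.3], with ABP and Sobolev embedding.) For $k\in L^p(B_R)$, each problem $\mathcal M^\pm(D^2\psi)=k$ in $B_R$, $\psi=0$ on $\partial B_R$, has a strong solution $\psi\in W^{2,p}(B_R)$. It satisfies
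$$R^{-1}\|\psi\|_\infty+\|D\psi\|_\infty\le CR^{1-n/p}\|k\|_p.$$

**(T2)** ([CC, Corollary 5.7], [MS, Proposition 2.2].) There are $\bar\alpha\in(0,1)$ and $C$, depending only on $n,\lambda,\Lambda$, with the following property. If $F$ is $(\lambda,\Lambda)$-elliptic with $F(0)=0$, then viscosity solutions of $F(D^2v)=0$ in $B_1$ satisfy $\|v\|_{C^{1,\bar\alpha}(B_{1/2})}\le C\|v\|_\infty$. The same holds in half-balls if $v$ vanishes on the flat boundary.

**(T3)** (Campanato [Ca].) On a Lipschitz domain, suppose a bounded function can be approximated by an affine function with error at most $C\rho^s$ on every small ball of radius $\rho$. Then it is $C^{0,s}$ if $0<s<1$, and $C^{1,s-1}$ if $1<s<2$, with the corresponding local estimates.

We also need the area formula on contact sets, as an equality.

**Lemma 4.** *Let $G$ be continuous on a compact set $K\subset\mathbb R^d$ and locally semiconcave in its interior. Let $\Gamma\subset\operatorname{int}K$ be compact. Suppose that at each point of $\Gamma$, some affine function lying below $G$ on $K$ touches $G$. Then $G$ is differentiable on $\Gamma$, $D^2G\ge0$ a.e. on $\Gamma$, and*
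$$|DG(\Gamma)|=\int_\Gamma\det D^2G.$$

*Proof.* Near each point of $\Gamma$, $G$ lies between its supporting affine function and a tangent paraboloid of uniform opening. Hence $G$ is differentiable on $\Gamma$ and $DG|_\Gamma$ is Lipschitz. By Alexandrov's theorem, its derivative is $D^2G\ge0$ a.e. on $\Gamma$. The area formula gives the identity with multiplicities.

If two points of $\Gamma$ have the same slope $\pi$, then the convex function $\pi\mapsto\max_{z\in K}(\pi\cdot z-G(z))$ is not differentiable at $\pi$. So the multiplicity is one a.e. on $DG(\Gamma)$. ∎

## 3. A two-point ABP estimate

The next lemma combines the doubling of [IL] with the contact-set arguments of ABP and Jensen [J]. The correctors in Step 1 follow [CCKS]. The gain in Step 3 produces the sharp exponent.

**Lemma 5.** *For $a\in(0,1)$ there are $\varepsilon,c_0>0$, depending only on $n,\lambda,\Lambda,a$, with the following property. Let $0<\eta\le1$, $B=B_{3+1/\eta}$ and*
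$$K=\{(x,y):|x|\le1/\eta,\ \tfrac12\le|x-y|\le\tfrac32\}.$$
*Assume:*

1. *$A$ satisfies* (A) *in $B$ with $\theta=\varepsilon$ and $r_0=2$.*
2. *$H\in C(\overline B\times\mathbb R^n)$, and $|H(x,\xi)-H(y,\zeta)|\le\varepsilon$ whenever $|x-y|\le2$, $|\xi|,|\zeta|\le5$ and $|\xi-\zeta|\le2\eta$.*
3. *$0\le g\in L^p(B)$, and $w\in C(\overline B)$ satisfies $|A(x,D^2w)+H(x,Dw)|\le\varepsilon+g$ for test functions whose gradient at the contact point has norm less than $6$.*
4. *$\phi\in C^2[\frac12,\frac32]$ satisfies $0\le\phi'\le2$ and $-4\le\phi''\le-a$, and $\chi\in C^2(\overline B_{1/\eta})$ satisfies $|D\chi|\le\eta$ and $\|D^2\chi\|\le\varepsilon$.*
5. *$w(x)-w(y)-\phi(|x-y|)-\chi(x)$ attains its maximum over $K$ at a point $(0,e_0)$ with $|e_0|=1$.*

*Then*
$$\int_Bg^n\ge c_0\,\eta^{n-1}.$$

*Proof.* We take $\varepsilon\le a/16$ and reduce it once more in Step 4. Constants $C$ depend only on $n,\lambda,\Lambda,a$.

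**Step 1: regularization.** Let $0\le\hat g\in C(\overline B)$ be close to $g$ in $L^p$. By (T1), solve $\mathcal M^-(D^2\psi)=|g-\hat g|$ in $B$ with zero boundary values. Then $\psi$ is small in $C^1(\overline B)$. For $t>0$ set
$$U(x)=\max_{x'\in\overline B}\Big\{(w+\psi)(x')-\frac{|x-x'|^2}t\Big\},\qquad V(y)=\min_{y'\in\overline B}\Big\{(w-\psi)(y')+\frac{|y-y'|^2}t\Big\}.$$
Then $U$ is semiconvex and $V$ is semiconcave. If first $\|g-\hat g\|_p$ and then $t$ are small enough, we have $|U-w|,|V-w|\le\varepsilon/10$. We claim that also
$$\begin{aligned}A(x,D^2U)+H(x,DU)&\ge-2\varepsilon-\varepsilon\|D^2U\|-\hat g(x),\\ A(y,D^2V)+H(y,DV)&\le2\varepsilon+\varepsilon\|D^2V\|+\hat g(y)\end{aligned}\tag{3}$$
at every point of $\overline B_{2+1/\eta}$ where the function concerned is twice differentiable and has gradient of norm at most $5$.

Let $x$ be such a point for $U$, and let $x^*$ attain the maximum defining $U(x)$. Then $|x^*-x|\to0$ uniformly as $t\to0$. For each $s>0$, a quadratic polynomial $\varphi$ with $D\varphi(x^*)=DU(x)$ and $D^2\varphi=D^2U(x)+sI$ touches $w+\psi$ from above at $x^*$. Use $\varphi-\psi$ as a test function for $w$, and note that
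$$A(\cdot,D^2\varphi-D^2\psi)+g\le A(\cdot,D^2\varphi)+\hat g\quad\text{a.e.}$$
Using hypothesis 1 and letting $s\to0$, we get
$$0\le A(x,D^2U(x))+\varepsilon\|D^2U(x)\|+H\big(x^*,DU(x)-D\psi(x^*)\big)+\varepsilon+\hat g(x^*).$$
Uniform continuity of $H$ and $\hat g$ on compact sets gives the first line of (3). The second line is symmetric.

**Step 2: the contact set.** Put
$$\phi_1(s)=\phi(s)+\tfrac a4(s-1)^2,\qquad h(z)=\phi_1(|z|),\qquad\chi_1(x)=\chi(x)+\varepsilon\eta^2|x|^2.$$
Then $|\phi_1'|\le9/4$, $\phi_1''\le-a/2$, $\|D^2h\|\le5$ and $\|D^2\chi_1\|\le3\varepsilon$. Define
$$G(x,y)=h(x-y)+\chi_1(x)-U(x)+V(y),$$
$$\Pi=\{(v+v',-v):|v|\le\varepsilon/10,\ |v'|\le\varepsilon\eta/10\}\subset\mathbb R^{2n}.$$
Let $\Gamma$ be the compact set of all minimizers over $K$ of $G(x,y)-\pi\cdot(x,y)$, as $\pi$ ranges over $\Pi$.

On $\partial K$, the terms added to $\phi$ and $\chi$ sum to at least $\varepsilon$. By hypothesis 5, $G\ge G(0,e_0)+\frac35\varepsilon$ there. On the other hand, on $K$,
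$$|\pi\cdot(x,y)|=|v\cdot(x-y)+v'\cdot x|\le\varepsilon/4.$$
Hence $\Gamma\subset\operatorname{int}K$, and Lemma 4 gives
$$\int_\Gamma\det D^2G\,dx\,dy=|\Pi|=c_n\varepsilon^{2n}\eta^n.\tag{4}$$
At $(x,y)\in\Gamma$, with $z=x-y$, we have
$$DV(y)=Dh(z)-v,\qquad DU(x)=DV(y)+D\chi_1(x)-v'.\tag{5}$$
In particular,
$$|DU(x)-DV(y)|\le2\eta,\qquad|DU(x)|,\,|DV(y)|\le5.\tag{6}$$

**Step 3: the slices are thin.** Let $\Gamma_x=\{y:(x,y)\in\Gamma\}$ and $\Gamma^y=\{x:(x,y)\in\Gamma\}$. We claim that for all $x$ and all $y$,
$$\int_{\Gamma_x}\det G_{yy}\,dy\le C\eta,\qquad\int_{\Gamma^y}\det G_{xx}\,dx\le C\eta.\tag{7}$$

Fix one of the two variables and parametrize the slice by $z=x-y$. Let $T(z)$ be the gradient of $G$ with respect to $z$. Thus $T=-D_yG=v$ if $x$ is fixed, and $T=D_xG=v+v'$ if $y$ is fixed. By (5) and (6), on the slice,
$$|T(z)-Dh(z)+\xi_0|\le2\eta,\tag{8}$$
where the constant vector $\xi_0$ is $DU(x)$ or $DV(y)$, respectively.

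Slopes of supporting affine functions are monotone: $(T(z_1)-T(z_2))\cdot(z_1-z_2)\ge0$. So any two points of the slice satisfy
$$(Dh(z_1)-Dh(z_2))\cdot(z_1-z_2)\ge-4\eta|z_1-z_2|.$$
Write $z_i=s_ie_i$ with $|e_i|=1$. The left side equals
$$(\phi_1'(s_1)-\phi_1'(s_2))(s_1-s_2)+\big(s_2\phi_1'(s_1)+s_1\phi_1'(s_2)\big)(1-e_1\cdot e_2).$$
If $|e_1-e_2|\le\eta$, it follows that
$$\tfrac a2|s_1-s_2|^2\le C\eta^2+4\eta|s_1-s_2|.$$
Hence $|s_1-s_2|\le C\eta$, and (8) gives $|T(z_1)-T(z_2)|\le C\eta$.

Cover the unit sphere by $C\eta^{1-n}$ sets of diameter at most $\eta$. The image of the slice under $T$ is then covered by $C\eta^{1-n}$ sets of diameter at most $C\eta$, so it has measure at most $C\eta$. Lemma 4, applied on the corresponding slice of $K$, proves (7).

**Step 4: Hessian bound.** For a.e. $(x,y)\in\Gamma$, both $X=D^2U(x)$ and $Y=D^2V(y)$ exist. With $Z=D^2h(z)$ and $E=D^2\chi_1(x)$,
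$$D^2G=\begin{pmatrix}Z+E-X&-Z\\-Z&Z+Y\end{pmatrix}\ge0.$$
Let $S=Y-X+E$. Testing on vectors $(\xi,\xi)$ gives $S\ge0$. Testing on $(e,-e)$ with $e=z/|z|$ gives
$$\operatorname{tr}S\ge Se\cdot e\ge-4\phi_1''(|z|)\ge2a.$$
The blocks $G_{xx}$ and $G_{yy}$ are nonnegative and sum to $2Z+S$. Therefore
$$1+\|G_{xx}\|+\|G_{yy}\|+\|X\|+\|Y\|\le C\operatorname{tr}S.$$

Subtract the inequalities (3), and use (6) together with hypotheses 1 and 2. This gives
$$\lambda\operatorname{tr}S-3n\Lambda\varepsilon\le A(x,Y)-A(x,X)\le C\varepsilon(1+\|X\|+\|Y\|)+\hat g(x)+\hat g(y).$$
Fix $\varepsilon$ so small that all terms containing it are absorbed by $\frac\lambda2\operatorname{tr}S$. Then
$$\|G_{xx}\|+\|G_{yy}\|\le C\max\{\hat g(x),\hat g(y)\}.$$

**Step 5: conclusion.** By Fischer's inequality for nonnegative block matrices, a.e. on $\Gamma$,
$$\det D^2G\le\det G_{xx}\det G_{yy}\le C\hat g(x)^n\det G_{yy}+C\hat g(y)^n\det G_{xx}.$$
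Integrate the first term in $y$ first, and the second in $x$ first. By (4) and (7),
$$c_n\varepsilon^{2n}\eta^n\le C\eta\int_B\hat g^n.$$
Now let $\hat g\to g$ in $L^p$. ∎

## 4. Hölder estimates

In this section $\Omega=B_1$, $u\in C(\overline B_1)$, and the bounds in Theorem 1 are in force.

**Proposition 6.** *Let $0<\gamma<1$ and assume* (a) *or* (b). *If $\theta$ is small, depending only on $n,\lambda,\Lambda,\gamma$, then $[u]_{C^{0,\gamma}(B_{1/2})}$ is bounded in terms of $\gamma$ and the data.*

*Proof.* In case (a) we may increase $m$ to $2+\kappa$, so that $\sigma_*=0$. In both cases we then have $m>2$, $\sigma_*\ge0$ and
$$(m-1)(1-\sigma_*)=1+\kappa.\tag{9}$$
Take $\varepsilon,c_0$ from Lemma 5 with $a=\frac49(1-\gamma)$, and assume $\theta\le\varepsilon$.

Fix $x_0\in B_{1/2}$. In case (a) let $N=2$. In case (b) let $N$ be an even integer with $\sigma(1-1/N)>\sigma_*$. Set
$$\chi(x)=2M(8|x-x_0|)^N,\qquad Q=1+\sup_{B_2(x_0)}|D\chi|,\qquad\phi(s)=\delta\log\big(1+(s/\rho)^\gamma\big).$$
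We will first choose $\delta\in(0,\frac18]$ small, and then $\rho$ small. All limits as $\rho\to0$ are uniform in $u$, $x_0$ and the equation, for given data. Direct computation gives
$$0<s\phi'(s)\le\min\{\delta,\phi(s)\},\qquad1-\gamma\le-\frac{s\phi''(s)}{\phi'(s)}\le1.\tag{10}$$

It suffices to show that $u(x)-u(y)-\phi(|x-y|)-\chi(x)\le0$ on $\overline B_1\times\overline B_1$. Indeed, $x=x_0$ then gives $u(x_0)-u(y)\le\delta\rho^{-\gamma}|x_0-y|^\gamma$.

Suppose instead that the maximum is positive and is attained at $(\bar x,\bar y)$. Put $r=|\bar x-\bar y|>0$ and $P=\phi'(r)$. Then
$$\phi(r)+\chi(\bar x)\le2M,\qquad\text{and in case (b)}\quad\phi(r)+\chi(\bar x)\le Mr^\sigma.\tag{11}$$
Thus $|\bar x-x_0|\le\frac18$ and $r\le\rho T$, where $T=e^{2M/(\gamma\delta)}$. By concavity, $P\ge\phi'(\rho T)=c/\rho$ with $c>0$ independent of $\rho$. So $r\to0$ and $P\to\infty$ as $\rho\to0$. By (10) and (11), in both cases
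$$P\le\delta r^{\sigma_*-1}\tag{12}$$
for small $\rho$.

Define
$$\eta=\min\{1,\ Qr^{\kappa+\sigma_*-1}/P\}.$$
For small $\rho$,
$$\eta\ge r^\kappa/\delta,\qquad\text{and in case (a) also}\quad\eta\ge1/P.\tag{13}$$
In particular $r/\eta\le\delta$, so $B_{3r+r/\eta}(\bar x)\Subset B_1$. Rescale by setting
$$w(x)=\frac{u(\bar x+rx)}{Pr},\qquad\tilde\phi(s)=\frac{\phi(rs)}{Pr},\qquad\tilde\chi(x)=\frac{\chi(\bar x+rx)}{Pr},$$
$$\tilde A(x,X)=\frac rPA\Big(\bar x+rx,\frac PrX\Big),\qquad\tilde H(x,\xi)=\frac rPH(\bar x+rx,P\xi).$$
We check the hypotheses of Lemma 5. Hypothesis 1 holds once $2r\le r_0$. Hypothesis 5 holds by construction.

*Hypothesis 2.* For the arguments in question, (H1), (H2), (9) and (12) give
$$|\tilde H(x,\xi)-\tilde H(y,\zeta)|\le C\big(rP^{m-1}\eta+r^{1+\tau}P^{m-1}\big)\le C\big(Q\delta^{m-2}+\delta^{m-1}r^{\tau-\kappa}\big).\tag{14}$$
This is at most $\varepsilon$ if $\delta$ is small.

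*Hypothesis 4.* We have $\tilde\phi'(1)=1$. By (10), $\frac23\le\tilde\phi'\le2$ and $-4\le\tilde\phi''\le-a$ on $[\frac12,\frac32]$. Also $\|D^2\tilde\chi\|\le Cr/P\to0$.

It remains to show $|D\chi|\le\eta P$ on $B_{r/\eta}(\bar x)$. Since $P\to\infty$ and $\kappa\le1$, it is enough to show $|D\chi|\le Qr^{\sigma_*}$ there. In case (a) this holds by the definition of $Q$. In case (b), (10) and (11) give
$$|\bar x-x_0|\le r^{\sigma/N},\qquad r/\eta\le\max\{r,Mr^{\sigma-\sigma_*}\}\le Cr^{\sigma/N}.$$
Hence $|D\chi|\le Cr^{\sigma(1-1/N)}=o(r^{\sigma_*})$ on that ball.

*Hypothesis 3.* For slopes of norm at most $6$, the rescaled right side of (E) is at most
$$rf/P+6rb+36\mu\delta,$$
with $f$ and $b$ evaluated at $\bar x+rx$. Require $36\mu\delta\le\varepsilon/2$. We may then take
$$g=(6rb-\varepsilon/2)^++rf/P\quad\text{in case (a)},\qquad g=(6r(b+f)-\varepsilon/2)^+\quad\text{in case (b)}.$$

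We now estimate $\int g^n$. For $t\ge0$ we have $((t-\varepsilon/2)^+)^n\le C_\varepsilon t^q$. By the definition of $\kappa$ and (13),
$$r^{q-n}\le r^{\kappa(n-1)}\le(\delta\eta)^{n-1}.$$
In case (a), it follows that
$$\int g^n\le Cr^{q-n}\|b\|_q^q+CP^{-n}\|f\|_n^n\le C(\delta^{n-1}+P^{-1})\,\eta^{n-1}.$$
In case (b), where $p=q$,
$$\int g^n\le Cr^{q-n}\|b+f\|_q^q\le C\delta^{n-1}\eta^{n-1}.$$
These constants are independent of $\delta$ and $\rho$. Choosing $\delta$ and then $\rho$ small gives $\int g^n<c_0\eta^{n-1}$, which contradicts Lemma 5. ∎

For coercive Hamiltonians we adapt the estimate of [CLP] to unbounded coefficients. The strategy of starting from this estimate and improving it is also used in [LN] and [CV].

**Lemma 7.** *In case* (c), *$[u]_{C^{0,\beta}(B_{1/2})}$ is bounded in terms of the data.*

*Proof.* Replacing $u$ by $-u$ if necessary, assume $H\le-\mu^{-1}|\xi|^m+\mu$. Fix $x_0\in B_{1/2}$. Suppose that $u(x)-u(x_0)-L|x-x_0|^\beta$ has a positive maximum over $\overline B_1$ at $\bar x$. Put $r=|\bar x-x_0|$ and $P=\beta Lr^{\beta-1}$. Since $Lr^\beta\le2M$, we have $r\to0$ and $P\to\infty$ uniformly as $L\to\infty$. Also $P/r=(\beta L)^{1-m}P^m$.

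On $B=B_{r/8}(\bar x)$, solve $\mathcal M^+(D^2\psi)=-f-2Pb$ with zero boundary values. By (T1), $r^{-1}|\psi|+|D\psi|=o(P)$. Let
$$\varphi(x)=L|x-x_0|^\beta+\frac Pr|x-\bar x|^2+\psi(x).$$
The quadratic term equals $Pr/64$ on $\partial B$. So for large $L$, $u-\varphi$ has an interior maximum in $B$. Also $P/2\le|D\varphi|\le2P$ in $B$, and $A(x,D^2\varphi)\le CP/r-f-2Pb$ a.e. Thus (E) gives
$$0\le C(\beta L)^{1-m}P^m-\mu^{-1}(P/2)^m+\mu+4\mu P^2.$$
Since $m>2$, this is false when $L$ is large in terms of the data. ∎

## 5. From Hölder continuity to $C^{1,\alpha}$

Above the exponent $\beta$, the Hamiltonian is of lower order. We exploit this by a blow-up argument in the style of Simon [Si] and Serra [Se].

**Proposition 8.** *Let $\beta<\gamma\le1$ and $D=\Omega\cap B_1$. Assume either that $B_1\subset\Omega$, or that $\partial\Omega\in C^{1,\alpha}$ and $u=u_0$ on $\partial\Omega\cap B_1$ with $\|u_0\|_{C^{1,\alpha}}\le M$. Let $u\in C^{0,\gamma}(\overline D)$ solve* (E) *in $D$.*

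*If $\theta$ is small, depending only on $n,\lambda,\Lambda,m,p,\alpha,\gamma$, then $\|u\|_{C^{1,\alpha}(\overline{\Omega\cap B_{1/2}})}$ is bounded in terms of the data, $\gamma$ and $\|u\|_{C^{0,\gamma}(\overline D)}$.*

*Proof.* Let $d(x)=1-|x|$ and
$$e(x,\rho)=\min_{l\text{ affine}}\|u-l\|_{L^\infty(\Omega\cap B_\rho(x))}.$$
We claim that if $\gamma<s\le\min\{\gamma+\alpha,\ 2-m(1-\gamma)\}$ and $\theta$ is small, then
$$e(x,\rho)\le C(\rho/d(x))^s\qquad(x\in D,\ 0<\rho\le d(x)).\tag{15}$$

This suffices. The permitted gain $s-\gamma$ is $\min\{\alpha,(m-1)(\gamma-\beta)\}$, which is positive and nondecreasing in $\gamma$. So finitely many applications of (15) and (T3), on shrinking balls and avoiding $s=1$, give a Lipschitz bound. One more application, with $\gamma=1$ and $s=1+\alpha$, gives the result.

To prove (15), let $\nu>0$ and set
$$\omega(t)=t^s+\nu t^{\gamma/2},\qquad N=\sup_{x\in D,\ \rho\le d(x)}\frac{e(x,\rho)}{\omega(\rho/d(x))}.$$
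This is finite because $u\in C^{0,\gamma}$. We must bound $N$ independently of $\nu$.

Suppose that no value $\theta=1/j$ works. Then for each $j$ there are fixed bounds on the remaining data and on $\|u\|_{C^{0,\gamma}}$ under which $N$ can be arbitrarily large. Let $C_j$ denote constants depending on $j$ and those bounds.

Choose $(x,\rho)$ with $E:=e(x,\rho)\ge\frac12N\omega(\rho/d(x))$, and let $l$ attain the minimum in $e(x,\rho)$. Then
$$\tfrac12N\rho^s\le\tfrac12N(\rho/d(x))^s\le E\le C_j\rho^\gamma.$$
Thus $\rho/d(x)\to0$ as $N\to\infty$. For small $\rho$, the set $\Omega\cap B_\rho(x)$ contains a ball of radius $\rho/4$, so $|Dl|\le C_j\rho^{\gamma-1}$. Define
$$v_j(y)=\frac{(u-l)(x+\rho y)}E,\qquad\Omega_j=\frac{\Omega-x}\rho,\qquad A_j(y,X)=\frac{\rho^2}EA\Big(x+\rho y,\frac E{\rho^2}X\Big).$$
Let $e_j$ be defined for $v_j$ as $e$ is for $u$. By taking $N$ large enough for each $j$, we arrange the following four properties.

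**(P1)** We have $4j\rho\le\min\{d(x),r_0\}$. The set $\partial\Omega_j\cap B_{2j}$ is either empty or part of a graph of slope at most $1/j$, with $\Omega_j$ on one side.

**(P2)** We have $\|v_j\|_{L^\infty(\Omega_j\cap B_1)}=e_j(0,1)=1$, and
$$e_j(y,t)\le8\max\{t^{\gamma/2},t^{1+\alpha}\}\qquad(y\in\Omega_j\cap B_j,\ t\le j).$$
This follows from the definition of $N$, since $d(x+\rho y)\ge d(x)/2$.

**(P3)** In $\Omega_j\cap B_j$ we have $|A_j(y,D^2v_j)|\le g_j(y)(1+|Dv_j|)^m$, with $\|g_j\|_p\le1/j$.

Indeed, $|H(x,\xi)|+\mu|\xi|^2\le C_j(1+|\xi|)^m$, and $1+|Dl|+E/\rho\le C_j\rho^{\gamma-1}$. So we can take
$$g_j(y)=C_j\rho^2E^{-1}\big[\rho^{\gamma-1}(f+b)(x+\rho y)+\rho^{m(\gamma-1)}\big].$$
Its norm is at most $C_jN^{-1}(\rho^{1+\gamma-n/p-s}+\rho^{2-m(1-\gamma)-s})\le C_j/N$.

**(P4)** On $\partial\Omega_j\cap B_j$, the function $v_j$ differs by at most $1/j$ from an affine function of the tangential variables.

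Indeed, expand $u_0$ and the boundary graph to first order at a nearest boundary point. The error is at most $C_j(1+|Dl|)\rho^{1+\alpha}/E\le C_j/N$.

By (P1), (P2) and (T3), the $v_j$ are locally uniformly bounded in $C^{0,\gamma/2}(\overline{\Omega_j})$. Comparing the affine approximations on successive dyadic balls gives $|v_j(y)|\le C(1+|y|)^{1+\alpha}$ in $\Omega_j\cap B_j$. Extend the $v_j$ across the boundary, preserving the local Hölder bounds. Along a subsequence:

* $\Omega_j$ converges to a set $\Sigma$, which is $\mathbb R^n$ or a half-space;
* $A_j(0,\cdot)$ converges locally uniformly to a $(\lambda,\Lambda)$-elliptic $F$ with $F(0)=0$;
* $v_j$ converges locally uniformly to a function $v$, which by (P4) is affine on $\partial\Sigma$.

We show that $F(D^2v)=0$ in $\Sigma$. Let $\varphi$ be a quadratic polynomial such that $v-\varphi$ has a strict maximum over a ball $\overline B\subset\Sigma$ at its centre. Solve
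$$\mathcal M^+(D^2\psi_j)=-(2+\|D\varphi\|_{L^\infty(B)})^mg_j\ \text{ in }B,\qquad\psi_j=0\ \text{ on }\partial B.$$
By (T1), $\psi_j\to0$ in $C^1$. So $v_j-\varphi-\psi_j$ has an interior maximum for large $j$. By (P3) and (A),
$$0\le A_j(0,D^2\varphi)+\|D^2\varphi\|/j.$$
Hence $F(D^2\varphi)\ge0$. The supersolution inequality is symmetric.

In the half-space case, subtract an affine function so that $v$ vanishes on $\partial\Sigma$. In either case, (T2) on large balls gives
$$[Dv]_{C^{0,\bar\alpha}(\Sigma\cap B_R)}\le CR^{\alpha-\bar\alpha}\to0\quad\text{as }R\to\infty.$$
So $v$ is affine in $\Sigma$. This contradicts $e_j(0,1)=1$. ∎

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** In cases (a) and (b), apply Proposition 6 with $\gamma=(1+\beta)/2$, and then Proposition 8.

In case (c) we may lower $q$ to $p$. If then $m\le2+\kappa$, case (a) applies. Otherwise Lemma 7 places us locally in case (b), with $\sigma=\beta>\sigma_*$.

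By covering, we obtain in all cases
$$\|u\|_{C^{1,\alpha}(\overline{\Omega''})}\le C\qquad\text{for }\Omega'\Subset\Omega''\Subset\Omega.\tag{16}$$

It remains to obtain the linear form (1). By (16), the gradients of test functions are bounded near contact points in $\Omega''$. For bounded $\xi$ we have $|H(x,\xi)|+\mu|\xi|^2\le C|\xi|$. Hence
$$|A(x,D^2u)|\le f+(b+C)|Du|\quad\text{in }\Omega''.$$
Let $W=\|u\|_\infty+\|f\|_p$, which we may assume positive. Then $u/W$ satisfies the same inequality with operator $W^{-1}A(x,WX)$ and source $f/W$. Apply (16) to $u/W$ in $\Omega''$, with $H=0$ and $m=2$. This gives (1). ∎

**Remark.** In case (c), the factor $\mu|x-y|^\tau$ in (H2) may be replaced by any modulus of continuity $\varpi(|x-y|)$. To see this, run the proof of Proposition 6 in case (b), with $\sigma=\beta$ and any positive $\kappa<\min\{1,m-2,\frac{p-n}{n-1}\}$. The only quantitative use of (H2) is in (14). The corresponding term becomes $C\varpi(2r)\,rP^{m-1}$, which tends to zero because $P\le Cr^{\beta-1}$.

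**Proof of Theorem 2.** For $x\in\Omega$, put $d=\frac12\min\{1,\operatorname{dist}(x,\partial\Omega)\}$ and
$$v(y)=d^{-\beta}\big(u(x+dy)-u(x)\big),\qquad y\in B_1.$$
Then $v$ solves an inequality of the form (E), with Hamiltonian $d^{2-\beta}H(x+dy,d^{\beta-1}\xi)$. Since $2-\beta=m(1-\beta)$ and $d\le1$, conditions (H1), (H2) and the coercivity in (c) are preserved with the same $\mu$. Condition (A) is preserved too. Neither the quadratic coefficient nor the $L^q$ norm of the drift increases.

The new source has $L^p$ norm at most $d^{2-\beta-n/p}\|f\|_p\le Cd^{\sigma-\beta}$. By (2), $\|v\|_\infty\le Cd^{\sigma-\beta}$. Estimate (1) therefore gives
$$|Du(x)|=d^{\beta-1}|Dv(0)|\le Cd^{\sigma-1}.$$

It follows that $|u(x)-u(y)|\le C|x-y|^\sigma$ in $\Omega$. If $|x-y|\le d$, integrate the gradient bound along the segment. Otherwise apply (2) to $x$ and to $y$, with $z$ a boundary point nearest to $x$.

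Proposition 8 with $\gamma=\sigma$ and a covering argument complete the proof. ∎

## 7. Proof of Theorem 3

In (i)–(iii), $u$ will be a classical solution outside a closed singular set. Outside that set it is an $L^p$-viscosity solution, by Bony's maximum principle for $W^{2,p}$ functions [Bo]. At each singular point $x$ we will have
$$\frac{u(x+te_1)-u(x)}t\to+\infty\quad\text{as }t\to0\text{ from both sides}.\tag{17}$$
Then no $C^1$ function touches $u$ at $x$ from above or from below. So $u$ is an $L^p$-viscosity solution in the whole ball, and it is not Lipschitz near $x$.

### Example (i)

Let $u=x_1|x|^{\sigma-1}$. Then $\partial_1u\ge\sigma|x|^{\sigma-1}$, and (17) holds at the origin. The function $a=-\Delta u/|Du|^m$ is smooth away from the origin. It is homogeneous of degree $(m-1)(1-\sigma)-1=\tau$, so $a\in C^{0,\tau}$.

### Example (ii)

Let $g$ solve $g'=(1-\sigma)\sigma^{2-m}g^{2-m}$ near $0$, with $g(0)=1$. Set
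$$u=g(x_2)|x_1|^\sigma\operatorname{sgn}x_1.$$
Since $(m-1)(\sigma-1)=-2$, we have $\partial_{11}u+|\partial_1u|^{m-1}\partial_2u=0$ for $x_1\ne0$. So the equation holds with $f=g''(x_2)|x_1|^\sigma\operatorname{sgn}x_1$. Property (17) holds on $\{x_1=0\}$.

### Example (iii)

We build a self-similar function $U(t,\rho)$ whose gradient map is injective, so that $U_{tt}$ is a function of $DU$. We then rotate it about the $t$-axis and smooth the resulting ridge. The drift absorbs the error.

It suffices to treat $\sigma$ close to $\sigma_*$. We may therefore assume
$$k:=(m-1)(1-\sigma)-1\in(\kappa,1).$$
Put $\nu=1-\sigma-k$. Then $|\nu|<1$ and $\sigma+k\nu=(1-k)(\sigma+k)>0$.

**The profile.** For small $\epsilon>0$, choose $\ell\in C^\infty[0,1]$ such that:

* $\ell(0)=\ell(1)=0$ and $\ell'(0)>0>\ell'(1)$;
* $\ell$ is nondecreasing on $[0,\epsilon]$, equal to $1$ on $[\epsilon,1-\epsilon]$, and nonincreasing on $[1-\epsilon,1]$.

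For $c>0$, set
$$L(J)=\int_0^J\ell-c,\qquad S(J)=\sigma L(J)+k\nu J\ell(J).$$
On $[0,\epsilon]$ we have $S\le-\sigma c+2\epsilon$. On $[1-\epsilon,1]$ we have $S\ge\min\{\sigma,\sigma+k\nu\}-c-2\epsilon$. Choose $c$ and then $\epsilon$ so small that $S<0$ on the first interval and $S>0$ on the second. Then $L(0)<0<L(1)$, and
$$\mathcal D:=(1-k)^2\ell^2-S\ell'>0\quad\text{on }[0,1].$$

For $\omega>0$ and $J\in[0,1]$, put
$$\xi_1=\omega^{\sigma-1},\qquad\xi_2=J\omega^{-\nu},\qquad W(\xi_1,\xi_2)=\omega^\sigma L(J).$$
The gradient $(t,\rho)=D_\xi W$ is
$$t=-\frac\omega{1-\sigma}\big(\sigma L+\nu J\ell\big),\qquad\rho=\omega^{1-k}\ell.$$
Its Jacobian is
$$\det\frac{\partial(t,\rho)}{\partial(\omega,J)}=\frac{\omega^{1-k}}{1-\sigma}\,\mathcal D(J)>0.$$
The ratio $t/\rho^{1/(1-k)}$ depends only on $J\in(0,1)$, and it is strictly monotone because the Jacobian does not vanish. It tends to $+\infty$ as $J\to0$ and to $-\infty$ as $J\to1$. Hence $(\omega,J)\mapsto(t,\rho)$ is a diffeomorphism of $(0,\infty)\times[0,1]$ onto $\{\rho\ge0\}\setminus\{0\}$. By homogeneity,
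$$\omega\asymp|t|+\rho^{1/(1-k)}.$$

Let $U(t,\rho)=t\xi_1+\rho\xi_2-W$ be the Legendre transform, with $U(0)=0$. It is smooth on $\{\rho\ge0\}\setminus\{0\}$ and satisfies $U(st,s^{1-k}\rho)=s^\sigma U(t,\rho)$ for $s>0$. Writing $P=\omega^{\sigma-1}$, we get
$$U_t=P,\qquad U_\rho=JP\omega^k,\qquad|U_{t\rho}|\le CP\omega^{k-1},\qquad|U_{\rho\rho}|\le CP\omega^{2k-1}.\tag{18}$$
Homogeneity also gives $U_{tt}=\omega^{\sigma-2}h(J)$ for some $h\in C^\infty[0,1]$.

**The Hamiltonian.** Extend $h$ to a compactly supported Lipschitz function on $[0,\infty)$. Let $\zeta$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $\xi=(\xi_1,\xi')\in\mathbb R\times\mathbb R^{n-1}$, define
$$H(\xi)=-\zeta(\xi_1)\,\xi_1^{\frac{2-\sigma}{1-\sigma}}\,h\Big(|\xi'|\,\xi_1^{-\frac\nu{1-\sigma}}\Big),$$
with $H=0$ for $\xi_1\le\frac12$. For $\xi_1>\frac12$,
$$|\partial_{\xi_1}H|\le C\xi_1^{1/(1-\sigma)}\le C\xi_1^{m-1},\qquad|D_{\xi'}H|\le C\xi_1^{(1+k)/(1-\sigma)}=C\xi_1^{m-1}.$$
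So (H1) holds. By construction, if $\omega\le1$ and $e'\in\mathbb R^{n-1}$ is a unit vector, then
$$U_{tt}+H(U_t,U_\rho e')=0.\tag{19}$$

**The solution.** In a small ball about the origin, set
$$\varrho(x)=\big(|x'|^2+|x_1|^{2+2k}\big)^{1/2},\qquad u(x)=U(x_1,\varrho(x)).$$
Then $u$ is continuous, and it is $C^2$ away from the origin. From now on $\omega$ and $P$ are evaluated at $(x_1,\varrho(x))$. We have $|x_1|\le C\omega$, and either $|x_1|\asymp\omega$ or $\varrho\asymp\omega^{1-k}$. Therefore
$$C^{-1}(|x'|+\omega^{1+k})\le\varrho\le C\omega^{1-k}.\tag{20}$$
Differentiating $\varrho$ gives $|D\varrho|\le C$, $\|D^2\varrho\|\le C/\varrho$, and
$$|\partial_1\varrho|\le C\omega^k,\qquad|\partial_1\varrho|+\big|1-|D_{x'}\varrho|\big|\le C\omega^{1+k}/\varrho.\tag{21}$$

By (18) and (21), $\partial_1u\asymp|Du|\asymp P$ near the origin, so (17) holds there. Also $|Du|\le C|x_1|^{\sigma-1}$. Together with continuity, this gives $u\in C^{0,\sigma}$.

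By (18), (20) and (21),
$$|\Delta u-U_{tt}|=\big|2U_{t\rho}\,\partial_1\varrho+U_{\rho\rho}|D\varrho|^2+U_\rho\Delta\varrho\big|\le CP\omega^k/\varrho.$$
Next, (21) shows that $Du$ is within $CP\omega^{1+2k}/\varrho$ of a vector $(U_t,U_\rho e')$ with $|e'|=1$. Since $P^{m-1}=\omega^{-1-k}$, (H1) and (19) give
$$|H(Du)+U_{tt}|\le CP\omega^k/\varrho.$$
Define
$$\mathbf b=-\big(\Delta u+H(Du)\big)\frac{Du}{|Du|^2}.$$
Then the equation holds away from the origin, and $|\mathbf b|\le C\omega^k/\varrho$.

Finally, by (20),
$$\int_{\{R/2\le\omega\le R\}}|\mathbf b|^q\le CR^{1+kq}\int_{\mathbb R^{n-1}}\frac{dx'}{(|x'|+R^{1+k})^q}=CR^{\,n+(n-1)k-q}.$$
The exponent equals $(n-1)(k-\kappa)>0$. Summing over dyadic $R$ shows that $\mathbf b\in L^q$.

### The boundary example

This example is classical. On the annulus $1<|x|<2$, let $u$ be radial, with $u(1)=0$ and
$$u'(r)=r^{1-n}\Big((m-1)\int_1^rs^{(1-n)(m-1)}\,ds\Big)^{-1/(m-1)}.$$
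Then $\Delta u+|Du|^m=0$, and $u$ is constant on each boundary component. Since $u\asymp(r-1)^\beta$ near $r=1$, condition (2) holds with $\sigma=\beta$, but $u$ is not Lipschitz up to the boundary. ∎
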